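\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\title{Extending convex drawings of complete graphs\\ into arrangements of pseudocircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arroyo, Richter and Sunohara proved that the edges of an h-convex drawing of $K_n$ extend to an arrangement of pseudocircles. They asked whether every convex drawing extends to closed curves that pairwise cross exactly twice or, failing that, at most twice. We answer the second question: every convex drawing of $K_n$ extends to an arrangement of pseudocircles. Moreover, the curve through an edge $e$ meets each edge not adjacent to $e$ at most once. The exception for adjacent edges is unavoidable for every drawing that is not h-convex.

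We also show that, if curves may touch at a common vertex, then the drawings of $K_n$ that extend with no exception are precisely the separable ones. Finally, we obtain exactly two crossings per pair for all 2-page drawings. For general convex drawings, the question of exactly two crossings remains open.
\end{abstract}

\section{Introduction}

Work on the Harary--Hill Conjecture, which has recently been proved \cite{openai} (see also \cite{balko}), produced several classes of drawings of $K_n$ that imitate geometric ones. For each such class it is natural to ask whether the edges can be prolonged into curves that behave like lines or circles.

Our drawings are in the sphere and are simple: two edges have at most one common point, which is a common end or a crossing. All curves are piecewise smooth, and edges include their ends. A closed side $\Delta$ of a 3-cycle is \emph{convex} if it contains every edge that has both ends in $\Delta$. Following Arroyo, McQuillan, Richter and Salazar \cite{amrs}, a drawing of $K_n$ is \emph{convex} if every 3-cycle has a convex side. It is \emph{h-convex} if convex sides $\Delta_T$ can be chosen so that $T'\subseteq\Delta_T$ implies $\Delta_{T'}\subseteq\Delta_T$.

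An \emph{extension} of a drawing assigns to each edge $e$ a simple closed curve $\gamma_e\supseteq e$. We consider the following properties, each required for all distinct edges $e$ and $f$.
\begin{enumerate}[leftmargin=60pt,itemsep=0pt]
\item[\textbf{(PS1)}] The only vertices on $\gamma_e$ are the ends of $e$.
\item[\textbf{(PS2)}] $\gamma_e$ and $\gamma_f$ have exactly two common points, both crossings.
\item[\textbf{(PS2w)}] $\gamma_e$ and $\gamma_f$ have at most two common points, all crossings.
\item[\textbf{(PS3)}] $\gamma_e$ has at most one point in common with $f$.
\item[\textbf{(PS3w)}] If $e$ and $f$ have no common end, then $\gamma_e$ has at most one point in common with $f$.
\end{enumerate}
Curves satisfying (PS2w) form an \emph{arrangement of pseudocircles}. Our starting point is the main theorem of Arroyo, Richter and Sunohara.

\begin{theorem}[\cite{ars}]\label{th:ars}
For a drawing $D$ of $K_n$, the following are equivalent: $D$ is h-convex; $D$ has an extension satisfying (PS1), (PS2) and (PS3); $D$ has an extension satisfying (PS1), (PS2w) and (PS3).
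\end{theorem}

The same paper exhibits a non-convex drawing of $K_{10}$ that extends to no arrangement of pseudocircles. Its Question~1 asks about the class in between: does every convex drawing extend to curves that pairwise cross exactly twice, or at least to curves that pairwise cross at most twice?

The closest subsequent work we know is by Aichholzer, Orthaber and Vogtenhuber \cite{aov}. They call a drawing \emph{separable} if it has an extension satisfying (PS1) and (PS3), and they prove that convex drawings and 2-page drawings are separable. Their curves are chosen one edge at a time, with no control over how two of them meet. In other directions, Arroyo, Bensmail and Richter \cite{abr} characterize the drawings that extend to pseudolines, and Arroyo et al.\ \cite{akp} decide in polynomial time whether a single arc can be completed within a given arrangement of pseudocircles.

Our main result removes the hereditary hypothesis from the existence of an arrangement of pseudocircles.

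\begin{theorem}\label{th:main}
Every convex drawing of $K_n$ has an extension satisfying (PS1), (PS2w) and (PS3w).
\end{theorem}

This answers the ``at most twice'' part of Question~1. By Theorem~\ref{th:ars}, (PS3w) cannot be improved to (PS3) for any drawing that is not h-convex.

Alternatively, one can keep (PS3) and let curves touch at a vertex. The equivalence in Theorem~\ref{th:ars} then has a counterpart for a still larger class.

\begin{theorem}\label{th:touch}
For a drawing $D$ of $K_n$, the following are equivalent:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $D$ is separable;
\item $D$ has an extension satisfying (PS1) and (PS3) in which any two curves are disjoint, or meet in exactly two crossings, or meet only in a common end of their edges.
\end{enumerate}
\end{theorem}

We do not settle the ``exactly twice'' part of Question~1. We do obtain that conclusion for a class that contains drawings that are not h-convex. In a \emph{2-page drawing}, the vertices lie on a line and the edges are semicircles.

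\begin{theorem}\label{th:book}
Every 2-page drawing of a graph has an extension satisfying (PS1) and (PS2).
\end{theorem}

The proof of Theorem~\ref{th:main} is independent of Theorem~\ref{th:ars} and uses no sweeping. It has three steps. First, curves chosen separately for the edges can be pulled tight, after which the only defects are touchings at vertices. Second, all touchings at a vertex can be turned into crossings, unless four of the curves form a configuration that we call a conflict. Third, convexity lets us choose the initial curves so that no vertex has a conflict. The third step is the delicate one, because the choice for an edge has to work at both of its ends.

Section~\ref{sec:lens} carries out the first step and proves Theorem~\ref{th:touch}. Section~\ref{sec:vertex} carries out the second. Section~\ref{sec:convex} develops the facts about convex drawings needed for the third step, which is taken in Section~\ref{sec:proof}. Theorem~\ref{th:book} is proved in Section~\ref{sec:book}, and Section~\ref{sec:conc} lists open questions.

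\section{Witnesses and lenses}\label{sec:lens}

In this section $D$ is any drawing of $K_n$. As in \cite{aov}, a \emph{witness} for an edge $e$ is a simple closed curve $\gamma_e\supseteq e$ that contains no vertex other than the ends of $e$ and meets every other edge at most once. The closure $\delta_e$ of $\gamma_e\setminus e$ is its \emph{return arc}. After a small perturbation, $\delta_e$ crosses an edge wherever it meets it away from the vertices, and we always assume this. A parity argument then gives the basic property of witnesses:
\begin{equation}\label{eq:side}
\text{each closed side $S$ of a witness contains every edge that has both ends in $S$.}
\end{equation}
The \emph{split} of a witness records which vertices lie to the left of $e$ and which lie to the right, for a given direction of $e$.

The next proposition implies Theorem~\ref{th:touch}, whose other direction is trivial. The removal of lenses in its proof is a standard device; see, for example, \cite{hs}.

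\begin{proposition}\label{pr:tight}
Suppose that every edge of $D$ is given a witness. Then there are witnesses with the same splits such that any two are disjoint, or meet in exactly two crossings, or meet only in a common end of their edges.
\end{proposition}

\begin{proof}
Consider systems of witnesses with the given splits that are in general position. By this we mean that, away from the vertices, a return arc meets the edges and the other return arcs in finitely many points, each a crossing of just two arcs. Choose such a system with the fewest crossings between return arcs.

A \emph{lens} is a closed disc that contains no vertex and is bounded by subarcs $\alpha\subseteq\delta_e$ and $\beta\subseteq\delta_f$, for some $e\ne f$. We first show that there is no lens. Otherwise, take a lens $L$ that is minimal under inclusion.

As $L$ contains no vertex, an edge or return arc can pass through its interior only along subarcs with both ends in $\alpha\cup\beta$. By minimality, $\delta_e$ and $\delta_f$ have no such subarc, and each such subarc of another return arc joins $\alpha$ to $\beta$. The edges $e$ and $f$ miss $L$, since each is disjoint from one of $\alpha,\beta$ and meets the other at most once. Any other edge meets each of $\alpha,\beta$ at most once, so it meets both or neither.

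Now exchange $\alpha$ and $\beta$ between $\delta_e$ and $\delta_f$, and pull the two curves apart at the corners of $L$. The results are witnesses with the same splits, and two crossings have disappeared. This contradicts our choice, so there is no lens.

Fix distinct edges $e$ and $f$. Every common point of $\gamma_e$ and $\gamma_f$ is a crossing, except that the curves may touch at a common end $u$ of $e$ and $f$. Let $S$ be a closed side of $\gamma_e$. If the curves touch at $u$, choose $S$ so that $u$ is an isolated point of $\gamma_f\cap S$. It suffices to show that $\gamma_f\cap S$ has at most one component.

Suppose that $C_1$ and $C_2$ are two components. Each is either the point $u$ or a chord of the disc $S$. If $C_i=\{u\}$, let $L_i=\{u\}$. Otherwise, let $L_i$ be the closed disc that $C_i$ cuts off from $S$ on the side away from $C_{3-i}$. Then $L_1$ and $L_2$ are disjoint.

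Each $L_i$ contains a vertex $x_i$. If not, $L_i$ would be bounded by a vertex-free subarc of $\gamma_e$ and a vertex-free subarc of $\gamma_f$, with two points in common. Since $e$ meets $\gamma_f$ at most once and $f$ meets $\gamma_e$ at most once, these subarcs would lie in the return arcs, and $L_i$ would be a lens.

By \eqref{eq:side}, the edge $x_1x_2$ lies in $S$, so it meets both $C_1$ and $C_2$. The only edge with two points on $\gamma_f$ is $f$. Thus $f$ is a connected subset of $\gamma_f\cap S$ meeting two of its components, which is impossible.
\end{proof}

\section{Crossing at the vertices}\label{sec:vertex}

Fix a vertex $u$ and a witness for each edge at $u$. For distinct vertices $a,b\ne u$, the \emph{angle} $(a,b)$ is the open sector at $u$ swept counterclockwise from $ua$ to $ub$.

\begin{definition}
The edges $ua$ and $ub$ \emph{face each other across} $(a,b)$ if both of their return arcs leave $u$ inside $(a,b)$. A \emph{conflict} at $u$ is a pair of disjoint angles, across each of which two edges face each other.
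\end{definition}

A conflict involves four distinct edges, since no return arc starts in two disjoint angles. Whether there is a conflict depends only on the splits. Careless choices do produce conflicts: any four uncrossed edges at $u$ can be closed up by thin loops that face each other in pairs.

The proof of the next lemma amounts to completing a partial orientation to a locally transitive tournament.

\begin{lemma}\label{lm:local}
Suppose there is no conflict at $u$. Then the return arcs can be redrawn inside an arbitrarily small disc around $u$ so that all the curves through $u$ pairwise cross at $u$. Two curves that crossed at $u$ gain no new common point. Two curves that touched at $u$ gain exactly one, and it is a crossing.
\end{lemma}

\begin{proof}
We may assume that, in the disc, the $m$ edges at $u$ and their return arcs are distinct radii.

The angles across which two edges face each other intersect pairwise. Enlarge this family to a maximal pairwise intersecting family of angles. Call its members \emph{wide} and all other angles \emph{narrow}. By maximality, an angle that contains a wide angle is wide. Also, exactly one of $(a,b)$ and $(b,a)$ is wide. They are disjoint, so not both are wide. If neither were wide, each would be disjoint from a wide angle, which would lie in the other one; this gives two disjoint wide angles.

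Lift the directions of the edges to an increasing sequence $(\theta_i)_{i\in\mathbb Z}$ with $\theta_{i+m}=\theta_i+2\pi$. Lift the direction of the $i$th return arc to $\sigma_i\in(\theta_i,\theta_i+2\pi)$. Let $k(i)$ be the largest $j$ with $i\le j<i+m$ such that $j=i$ or $(\theta_i,\theta_j)$ is narrow. An angle inside a narrow angle is narrow, so $k$ is nondecreasing. Hence we can choose a strictly increasing sequence $(\tau_i)$ with
\[
\theta_{k(i)}<\tau_i<\theta_{k(i)+1},\qquad \tau_{i+m}=\tau_i+2\pi .
\]

Redraw the $i$th return arc so that, going inwards through an annulus around $u$, its polar angle is
\[
\varphi_i(t)=(1-t)\sigma_i+t\tau_i,\qquad 0\le t\le 1,
\]
after which it runs straight to $u$. Since $\theta_i<\varphi_i(t)<\theta_i+2\pi$, the $i$th curve remains simple.

Consider two curves, indexed so that $i<j<i+m$ and $(\theta_i,\theta_j)$ is narrow. Then $k(i)\ge j$ and $k(j)<i+m$, so
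\begin{equation}\label{eq:target}
\theta_i<\theta_j<\tau_i<\tau_j<\theta_i+2\pi .
\end{equation}
Thus the two curves now cross at $u$. They meet in the annulus exactly when one of
\[
\varphi_i=\theta_j,\qquad \varphi_j=\theta_i+2\pi,\qquad \varphi_j=\varphi_i,\qquad \varphi_j=\varphi_i+2\pi
\]
holds. These equations are linear in $t$. By \eqref{eq:target}, they have a solution in $[0,1]$ if and only if, respectively,
\[
\text{(a) }\sigma_i<\theta_j,\qquad \text{(b) }\sigma_j>\theta_i+2\pi,\qquad \text{(c) }\sigma_j<\sigma_i,\qquad \text{(d) }\sigma_j>\sigma_i+2\pi .
\]
Such a solution is unique and gives a crossing.

If both (a) and (b) held, the two edges would face each other across the narrow angle $(\theta_i,\theta_j)$, which is impossible. Condition (d) implies both (a) and (b), so it never holds. Condition (c) is incompatible with each of (a) and (b). Therefore the curves cross at most once in the annulus.

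Finally, the number of crossings of the two curves in the disc is odd if and only if their four ends alternate on its boundary. This happens exactly when they originally crossed at $u$, and the lemma follows.
\end{proof}

\section{Convex drawings}\label{sec:convex}

From now until the end of Section~\ref{sec:proof}, $D$ is a convex drawing of $K_n$. We use the standard fact that a drawing of $K_4$ has at most one crossing, together with two results from \cite[Section~2]{amrs}.
\begin{enumerate}[leftmargin=40pt,itemsep=0pt]
\item[\textbf{(F1)}] Every $K_5$ in $D$ is homeomorphic, in the sphere, to a straight-line drawing.
\item[\textbf{(F2)}] If a side of a 3-cycle $T$ is not convex, then it contains a vertex $w$ such that the $K_4$ induced by $T$ and $w$ has a crossing.
\end{enumerate}

Fix a vertex $u$. Write $\Sigma(a,b)$ for the closed side of the 3-cycle $uab$ that contains the angle $(a,b)$ at $u$. Its other side is $\Sigma(b,a)$.

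Now fix an edge $e=ua$, directed from $u$ to $a$. Order the other vertices linearly by the counterclockwise rotation at $u$, starting just after $a$. Let $P_x$ denote the path $uxa$. Note that $\Sigma(a,x)$ lies to the left of $e$ and $\Sigma(x,a)$ lies to the right.

A vertex $x$ is \emph{negative} for $e$ if $\Sigma(a,x)$ is not convex, and \emph{positive} if $\Sigma(x,a)$ is not convex. Since $D$ is convex, no vertex is both; a vertex may be neither. Two vertices \emph{have the same sign} if both are positive or both are negative.

\begin{lemma}\label{lm:signs}
Let $x<y$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If $xy$ crosses $e$, then $x$ is positive and $y$ is negative.
\item If $uy$ crosses $ax$, then $x$ and $y$ are negative. If $ux$ crosses $ay$, then they are positive.
\item If $P_x$ crosses $P_y$ and $x<w<y$, then $x$, $w$ and $y$ have the same sign.
\end{enumerate}
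\end{lemma}

\begin{proof}
In (i) and (ii), the stated crossing is the only one in the $K_4$ on $u,a,x,y$.

For (i), we have $x\in\Sigma(a,y)$ and $y\in\Sigma(x,a)$, and the edge $xy$ leaves both of these sides.

For (ii), suppose $uy$ crosses $ax$. The edge $uy$ starts in $\Sigma(x,a)$ and ends in $\Sigma(a,x)$, so $\Sigma(a,x)$ is not convex. Also $x\in\Sigma(a,y)$ and $ax$ leaves $\Sigma(a,y)$, so this side is not convex either. The second statement is the mirror image.

For (iii), if $P_w$ crossed neither $P_x$ nor $P_y$, these paths would lie in opposite sides of the 3-cycle $uaw$ and could not cross. Now apply (ii).
\end{proof}

A \emph{cut} for $e$ is a partition $(A,B)$ of the vertices other than $u$ and $a$ into an initial and a final segment, either of which may be empty. Consider two conditions.
\begin{enumerate}[leftmargin=40pt,itemsep=0pt]
\item[\textbf{(C1)}] No $P_x$ with $x\in A$ crosses a $P_y$ with $y\in B$.
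\item[\textbf{(C2)}] No edge with both ends in $A$, or both ends in $B$, crosses $e$.
\end{enumerate}
By \eqref{eq:side}, the split of a witness is a cut satisfying both, with $A$ on the left. We will often use the following consequence of (C1):
\begin{equation}\label{eq:nest}
A\subseteq\Sigma(a,y)\ \text{ for } y\in B,\qquad B\subseteq\Sigma(x,a)\ \text{ for } x\in A .
\end{equation}

\begin{lemma}\label{lm:gap}
If $x<y$ do not have the same sign, then some cut with $x\in A$ and $y\in B$ satisfies (C1).
\end{lemma}

\begin{proof}
Among the vertices from $x$ to $y$, some two consecutive ones do not have the same sign. Cut between them. Then (C1) follows from Lemma~\ref{lm:signs}(ii) and (iii).
\end{proof}

The next lemma identifies all the splits available to an edge. The last step of its proof is essentially the rerouting lemma in \cite[Section~2]{aov}. We include it because we need the split to be preserved.

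\begin{lemma}\label{lm:witness}
Every cut satisfying (C1) and (C2) is the split of a witness for $e$.
\end{lemma}

\begin{proof}
Let $D_A$ and $D_B$ be the subdrawings induced by $A\cup\{u,a\}$ and $B\cup\{u,a\}$. We first show that they meet only in $e$.

Suppose that an edge $xx'$, with $x,x'\in A$, crosses $P_y$ for some $y\in B$. By \eqref{eq:nest} and (C2), it crosses both $uy$ and $ay$. Label its ends so that, starting from $x$, it crosses $uy$ first. Use (F1) to draw the $K_5$ on $u,a,x,x',y$ with straight lines. The points $u$ and $a$ lie on the side of the line $xx'$ opposite to $y$. If $u$ is at least as far from this line as $a$ is, then $xa$ crosses $uy$. Otherwise $x'u$ crosses $ay$. Both outcomes contradict (C1). Symmetrically, no edge with both ends in $B$ crosses a $P_x$ with $x\in A$.

Now let $x,x'\in A$ and $y,y'\in B$. The path $xax'$ misses the 3-cycle $uyy'$, so $x$ and $x'$ lie on the same side of it. As $xx'$ crosses neither $uy$ nor $uy'$, it does not cross $yy'$. Thus $D_A\cap D_B=e$.

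The set $D_B\setminus e$ is connected or empty, so it lies in the face $F$ of $D_A$ to the right of $e$. Removing the point $u$ or the point $a$ does not disconnect $D_A$, so each occurs once on the boundary walk of $F$. This walk consists of $e$ and a walk from $a$ to $u$. Draw an arc $\delta$ in $F$ alongside the latter walk, close enough to avoid $D_B$ except at its ends. The simple closed curve $e\cup\delta$ then has $D_A$ in its closed left side $S$ and $D_B$ in its closed right side, and it meets them only in $e$.

Among all arcs $\delta$ with this property that are in general position, choose one with the fewest crossings with edges. Suppose that an edge $xy$, with $x\in A$ and $y\in B$, crosses $e\cup\delta$ more than once. Then $xy$ contains a chord of $S$. The edges from $x$ to the other vertices in $S$ lie in $S$ and do not cross $xy$. Hence the chord cuts off from $S$ a disc containing no vertex. Since $xy$ crosses $e$ at most once, this disc is bounded by the chord and a subarc of $\delta$.

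Take a minimal vertex-free disc $L\subseteq S$ bounded by a subarc $\beta$ of an edge and a subarc of $\delta$. Any edge passing through the interior of $L$ runs from $\beta$ to $\delta$; in particular, it is not in $D_A$. Rerouting $\delta$ just beyond $\beta$ therefore removes two crossings, a contradiction. So $e\cup\delta$ is a witness.
\end{proof}

We now single out the witnesses that we will use.

\begin{definition}
The left side of a witness for $e$ is \emph{bent} if it contains a vertex that is negative for $e$. The right side is \emph{bent} if it contains a vertex that is positive for $e$. The witness is \emph{admissible} if both sides are bent or neither is.
\end{definition}

Reversing $e$ exchanges left with right and negative with positive. So admissibility does not depend on which end of $e$ is called $u$. It depends only on the split.

\begin{lemma}\label{lm:adm}
Every edge has an admissible witness.
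\end{lemma}

\begin{proof}
Suppose first that no negative vertex precedes a positive one. Cut just after the last positive vertex, taking $A=\varnothing$ if there is none. Then $A$ has no negative vertex and $B$ has no positive vertex. Lemma~\ref{lm:signs} gives (C1) and (C2), and the witness from Lemma~\ref{lm:witness} has no bent side.

Otherwise, let $x<y$ with $x$ negative and $y$ positive. By Lemma~\ref{lm:gap}, some cut with $x\in A$ and $y\in B$ satisfies (C1). The sides $\Sigma(a,y)$ and $\Sigma(x,a)$ are convex, so \eqref{eq:nest} gives (C2). The resulting witness has two bent sides.
\end{proof}

The last lemma of this section says that a bent side can be detected from every vertex on the other side.

\begin{lemma}\label{lm:bent}
Let $\gamma$ be a witness for $e$ with split $(A,B)$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item If its left side is bent, then there is an $x\in A$ such that $\Sigma(v,x)$ is not convex for any $v\in B$.
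\item If its right side is bent, then there is a $y\in B$ such that $\Sigma(y,v)$ is not convex for any $v\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two statements are mirror images, and we prove (i). Let $x_0\in A$ be negative. By (F2), there is a vertex $w$ such that the $K_4$ on $u,a,x_0,w$ has a crossing. If $x_0w$ crossed $e$, Lemma~\ref{lm:signs}(i) would give $w<x_0$, contrary to (C2). So $P_w$ crosses $P_{x_0}$, and $w\in A$ by (C1). Write $\{x_0,w\}=\{x,y\}$ with $x<y$. By Lemma~\ref{lm:signs}(ii), both are negative and $uy$ crosses $ax$, at a point $p$ say.

The subarc of $uy$ from $u$ to $p$ divides $\Sigma(x,a)$ into two closed discs. Let $R$ be the one containing $x$. The boundary of $R$ lies in the closed left side of $\gamma$, so the open right side is either inside $R$ or disjoint from it. Its closure contains $a$, and $a\notin R$. Hence it is disjoint from $R$.

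Let $v\in B$. Then $v\notin R$, while $v\in\Sigma(x,a)$ by \eqref{eq:nest}. Since $x$ is negative, $\Sigma(x,a)$ is convex and so contains the edge $xv$. This edge must leave $R$, so it crosses $uy$. As $x<y<v$, the edge $uy$ starts in $\Sigma(x,v)$. It crosses the 3-cycle $uxv$ exactly once, so it ends in $\Sigma(v,x)$. Therefore $\Sigma(v,x)$ is not convex.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The \emph{value} of a witness with split $(A,B)$ is $\min\{|A|,|B|\}$.

\begin{proposition}\label{pr:choice}
For each edge, choose an admissible witness of the largest possible value. Then there is no conflict at any vertex.
\end{proposition}

\begin{proof}
Suppose there is a conflict at $u$. Then there are vertices $a,b,c,d$, in this counterclockwise order around $u$, such that $ua$ and $ub$ face each other across $(a,b)$, and $uc$ and $ud$ face each other across $(c,d)$.

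Direct these four edges away from $u$ and denote their chosen witnesses by $\gamma_a,\gamma_b,\gamma_c,\gamma_d$. Let $Z_a$ and $Z_c$ be the sets of vertices strictly to the left of $\gamma_a$ and $\gamma_c$. Let $Z_b$ and $Z_d$ be the sets of vertices strictly to the right of $\gamma_b$ and $\gamma_d$. The edges from $u$ to $Z_a\cup Z_b$ start in $(a,b)$, and those to $Z_c\cup Z_d$ start in $(c,d)$.

By admissibility, each of the four witnesses has two bent sides or none. In the first case we call the witness \emph{bent}. Reversing the orientation of the sphere gives two symmetries of the situation:
\[
a\leftrightarrow b,\ \ c\leftrightarrow d
\qquad\text{and}\qquad
a\leftrightarrow d,\ \ b\leftrightarrow c .
\]

\begin{claim}\label{cl:transfer}
If some witness for $ua$ has $c$ on its right and has a bent left side, then $\gamma_d$ is bent.
\end{claim}

That witness also has $d$ on its right. Lemma~\ref{lm:bent}(i) gives a vertex $x$ on its left such that $\Sigma(d,x)$ is not convex; that is, $x$ is negative for $ud$. The edge $ux$ starts in $(a,c)$, so $x$ is to the left of $\gamma_d$. This proves the claim.

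\medskip
Applying Claim~\ref{cl:transfer} to $\gamma_a$ and using the symmetries, we see that $\gamma_a$ is bent if and only if $\gamma_d$ is, and $\gamma_b$ is bent if and only if $\gamma_c$ is.

\begin{claim}\label{cl:notboth}
The witnesses $\gamma_a$ and $\gamma_c$ are not both bent.
\end{claim}

Otherwise, let $x\in Z_a$ and $y\in Z_c$ be the vertices that Lemma~\ref{lm:bent}(i) provides for these two witnesses. Since $y$ is to the right of $\gamma_a$, the side $\Sigma(y,x)$ is not convex. Since $x$ is to the right of $\gamma_c$, the side $\Sigma(x,y)$ is not convex. Then the 3-cycle $uxy$ has no convex side, a contradiction.

\medskip
By the first symmetry, we may now assume that $\gamma_b$ and $\gamma_c$ are not bent. By the second, we may also assume that $|Z_a|\le|Z_d|$.

\begin{claim}\label{cl:better}
The edge $ua$ has an admissible witness with $b$ on its left and $c$ on its right.
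\end{claim}

The vertex $a$ is to the left of $\gamma_b$, which is not bent, so $\Sigma(b,a)$ is convex. It is to the right of $\gamma_c$, which is not bent, so $\Sigma(a,c)$ is convex. Thus, for the edge $ua$, the vertex $b$ is not positive and $c$ is not negative. By Lemma~\ref{lm:gap}, there is a cut $(A',B')$ for $ua$ that satisfies (C1) and has $b\in A'$ and $c\in B'$.

By \eqref{eq:nest}, $A'$ lies in the convex side $\Sigma(a,c)$. Since $b$ is to the right of $\gamma_a$, so is all of $B'$. Hence (C2) holds, and Lemma~\ref{lm:witness} gives a witness $\gamma'$ with split $(A',B')$. Note that
\begin{equation}\label{eq:bigger}
A'\supseteq Z_a\cup\{b\},\qquad B'\supseteq Z_d\cup\{d\}.
\end{equation}

Suppose that $\gamma_a$ and $\gamma_d$ are bent. Then $Z_a$ contains a vertex that is negative for $ua$. Lemma~\ref{lm:bent}(ii), applied to $\gamma_d$, gives a $y\in Z_d$ such that $\Sigma(y,a)$ is not convex; that is, $y$ is positive for $ua$. By \eqref{eq:bigger}, both sides of $\gamma'$ are bent.

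Suppose instead that neither $\gamma_a$ nor $\gamma_d$ is bent. The right side of $\gamma'$ is not bent, because $B'$ is to the right of $\gamma_a$. Its left side is not bent, by Claim~\ref{cl:transfer}. In both cases $\gamma'$ is admissible, which proves the claim.

\medskip
By \eqref{eq:bigger} and $|Z_a|\le|Z_d|$, the value of $\gamma'$ is at least $|Z_a|+1$. The value of $\gamma_a$ is at most $|Z_a|$. This contradicts the choice of $\gamma_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma~\ref{lm:adm}, we can choose witnesses as in Proposition~\ref{pr:choice}. Apply Proposition~\ref{pr:tight} to them. The splits do not change, so there is still no conflict.

Choose pairwise disjoint small discs around the vertices, each meeting only the edges at its centre and their return arcs. Apply Lemma~\ref{lm:local} in each disc. Property (PS1) is preserved.

If $e$ and $f$ have no common end, then no disc meets both $\gamma_e$ and $\gamma_f$. So $\gamma_e$ still meets $f$ at most once, and the two curves are still disjoint or meet in exactly two crossings.

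Suppose that $e$ and $f$ have a common end $u$. If their curves crossed at $u$, they had exactly one other common point, a crossing, and they have gained none. If their curves touched at $u$, they had no other common point, and they now cross at $u$ and at exactly one new point. Thus (PS2w) and (PS3w) hold.
\end{proof}

\section{Two-page drawings}\label{sec:book}

Draw $K_6$ with its vertices on a line, one long diagonal of the hexagon in the upper page, and all other edges in the lower page. It is routine to check that this drawing is convex but not h-convex. Theorem~\ref{th:book} shows that it nevertheless extends to curves that pairwise cross exactly twice.

\begin{proof}[Proof of Theorem \ref{th:book}]
Let the vertices lie on the $x$-axis. After a generic M\"obius transformation that preserves both half-planes, no two edges have the same centre. For an edge $e$ with ends $s<t$, put $q_e(x)=(x-s)(x-t)$.

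For a small $\eta>0$, apply the homeomorphism that sends $(x,y)$ to $(x,-y^2)$ if $y\le0$ and to $(x,\eta y^2)$ if $y\ge0$. Each lower edge $e$ becomes an arc of the parabola $y=q_e(x)$, and each upper edge $f$ becomes an arc of $y=-\eta q_f(x)$. Each parabola meets the axis only at the ends of its edge.

Two parabolas from the same page differ by a nonconstant linear function, so they cross exactly once. For a lower edge $e$ and an upper edge $f$, the difference is the quadratic $q_e+\eta q_f$, whose leading coefficient is positive. For $\eta$ small enough, it is negative at the midpoint of the ends of $e$, for every such pair. So these two parabolas cross exactly twice.

Truncate all the parabolas at a large circle that encloses the drawing and all these crossings, and that each parabola crosses exactly twice. The parabolas of lower edges now end above the axis, and those of upper edges end below it. Outside the circle, join all ends above the axis to one new point, by internally disjoint arcs in the upper half-plane. Do the same below the axis with a second new point.

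Curves from different pages gain no common point. Two curves from the same page cross once inside the circle, so their ends alternate on it, and they cross a second time at the new point.
\end{proof}

\section{Conclusion}\label{sec:conc}

In the extension given by Theorem~\ref{th:main}, the curves of two edges cross exactly twice whenever the edges meet. The curves of two disjoint edges may be disjoint, and our method does not bring them together. So the first part of Question~1 of \cite{ars} remains open.

\begin{enumerate}[label=\textbf{Question \Alph*.},leftmargin=80pt]
\item Does every convex drawing of $K_n$ have an extension satisfying (PS1) and (PS2)?
\end{enumerate}

Sections~\ref{sec:lens} and~\ref{sec:vertex} do not use convexity. They show that the conclusion of Theorem~\ref{th:main} holds for every drawing of $K_n$ whose edges have witnesses with no conflict. This suggests a second question.

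\begin{enumerate}[label=\textbf{Question \Alph*.},leftmargin=80pt,start=2]
\item Can the witnesses of every separable drawing of $K_n$ be chosen with no conflict?
\end{enumerate}

\end{document}
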